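\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vr}[2]{\mathcal{VR}(#1;#2)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\sur}{sur}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{On the highest homology groups of Vietoris--Rips complexes of hypercube graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
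Let $\vr{\I_n}{r}$ be the Vietoris--Rips complex, at scale $r$, of the $n$-dimensional hypercube graph. Shukla proved that for $n\geq5$ the reduced homology of $\vr{\I_n}{3}$ is nonzero exactly in dimensions $7$ and $4$. We study the two highest such dimensions for every large $r$ and every $n\geq r+2$. The highest is $2^r-1$, and we prove that the next one lies $r^{\Theta(\log^*r)}$ below it, where $\log^*$ is the iterated logarithm. Both bounds on this gap come from hypergraph Ramsey theory. We also find a basis of the homology in dimension $2^r-1$ for all $n>r\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

The simplices of the Vietoris--Rips complex $\vr{X}{r}$ of a metric space $X$ are the finite subsets of diameter at most $r$. Here $X$ is the hypercube graph $\I_n$, that is, $\{0,1\}^n$ with the Hamming distance. Adamaszek and Adams \cite{AA} showed that $\vr{\I_n}{2}$ has the homotopy type of a wedge of $3$-spheres and asked where the homology lies at scale $3$. Shukla gave the answer.

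\begin{proposition}\cite[Theorem A]{Shukla}\label{prop:shukla}
For $n\geq5$, the groups $\tilde H_4(\vr{\I_n}{3};\Z)$ and $\tilde H_7(\vr{\I_n}{3};\Z)$ are nonzero, and all other reduced homology groups vanish.
\end{proposition}

Feng \cite{Feng} then showed that this complex is a wedge of spheres up to homotopy, with $2^{n-4}\binom n4$ spheres of dimension $7$. Galetto, Monta\~no and Wellner \cite{GMW} described the action of the symmetry group on its homology.

Less is known at larger scales. Adams and Virk \cite{AV} proved that $\tilde H_{2^r-1}(\vr{\I_n}{r})$ has rank at least $2^{n-r-1}\binom n{r+1}$ for $r\geq2$. Shukla conjectured that for $n\geq r+2$ there is homology exactly in dimensions $r+1$ and $2^r-1$. This fails for $\vr{\I_6}{4}$, whose nonzero reduced Betti numbers modulo $2$ are $\beta_7=239$ and $\beta_{15}=14$ \cite{BFW}. Bounds on connectivity and coconnectivity appear in \cite{BG,BEG}. Selvaraja \cite{Sel} proved that $2^r-1$ is the highest nonvanishing dimension when $n=r+2$. For general $n$ the same paper obtains the upper bound $2^{r+1}-5$, using Gao and Zhao's skew version of a set-pair inequality of Alon, Jin and Sudakov \cite{AJS}.

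In Proposition \ref{prop:shukla} and in $\vr{\I_6}{4}$, several dimensions just below $2^r-1$ carry no homology. To measure this gap, put
\[
g(n,r)=\min\{\delta\geq1:\tilde H_{2^r-1-\delta}(\vr{\I_n}{r};\Z)\neq0\}.
\]
Thus $g(n,3)=3$ for $n\geq5$. Let $\twr_1=2$ and $\twr_{i+1}=2^{\twr_i}$, and let $\log^*r$ be the least $i$ with $\twr_i\geq r$. Our main result is the following.

\begin{thm}\label{thm:gap}
For all sufficiently large $r$ and all $n\geq r+2$,
\[
r^{(1-o(1))\log^*r}\ \leq\ g(n,r)\ \leq\ r^{2\log^*r+9},
\]
where the term $o(1)$ depends only on $r$.
\end{thm}

So the gap grows faster than every power of $r$, but only just. The upper bound uses the Ramsey estimate in the preprint \cite{Bai}. The published estimate \cite{PRW} gives the exponent $4\log^*r+13$, which also suffices for $g(n,r)=r^{\Theta(\log^*r)}$. We do not determine the constant in the exponent. It equals $1$ if a conjecture in \cite{PRW} holds.

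The proof needs a description of the top homology, which is valid from scale $3$ on.

\begin{thm}\label{thm:top}
Let $n>r\geq3$. Then $\tilde H_i(\vr{\I_n}{r};\Z)=0$ for $i\geq2^r$, and $\tilde H_{2^r-1}(\vr{\I_n}{r};\Z)$ is free of rank
\[
2^{n-r-1}\binom{n}{r+1}\ \text{ if $r$ is odd},\qquad 2^{n-r-1}\binom{n+1}{r+2}\ \text{ if $r$ is even}.
\]
\end{thm}

This recovers Feng's count of $7$-spheres and the value $\beta_{15}=14$.

Several of our tools are borrowed. Detecting a cross-polytopal cycle on a maximal simplex is the method of \cite{AV,BFW}. The triangular sequences in Lemma \ref{lem:config} are those of Lew \cite{Lew}, and bounding their length by linear algebra goes back to Lov\'asz \cite{Lov}. The vectors we use for this are pure spinors \cite{Che}, and we degenerate them as in algebraic shifting \cite{Kalai}. To pass from one scale to the next we use an inequality of Kalai and Meshulam \cite{KM}.

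\vspace*{0.3cm}
\noindent{\bf Flow of the paper:} Section \ref{sec:pre} introduces three families of graphs and rank functions on their vertex sets. Section \ref{sec:top} proves Theorem \ref{thm:top}. Section \ref{sec:gap} has three subsections. The first two show that a vertex set with homology close to the top dimension contains almost all of one cross-polytope. The third analyses the neighbourhood of that cross-polytope and proves Theorem \ref{thm:gap}. Section \ref{sec:future} states what remains open.

\section{Preliminaries and Notations}\label{sec:pre}

We identify the points of $\I_n$ with vectors over $\F_2$ and with subsets of $[n]$. We write $d$ for the distance and $e_i$ for the unit vectors. A \emph{subcube} is obtained by fixing some coordinates, and its other coordinates are \emph{free}.

\subsection{Independence complexes}

Let $G$ be a graph on a vertex set $V$, and let $\Ind(G)$ be the complex of its independent sets. For $U\subseteq V$, let $N(U)$ be the set of vertices with a neighbour in $U$, and let $N[U]=U\cup N(U)$. Fix a field $\F$. For $R\subseteq V$ put
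\[
h_m(R)=\tilde H_{m-1}(\Ind(G[R]);\F),
\]
so that simplices are graded by cardinality. Then $h_0(R)\neq0$ only for $R=\emptyset$, and all $h_m(R)$ vanish if $G[R]$ has an isolated vertex. For $v\in R$ there is an exact sequence
\begin{equation}\label{eq:les}
h_m(R\setminus N[v])\to h_m(R\setminus\{v\})\to h_m(R)\to h_{m-1}(R\setminus N[v]).
\end{equation}
If $G[R]$ is a perfect matching with $m$ edges, its independence complex is the boundary of a cross-polytope. Its facets are the \emph{transversals} of the matching, and its only homology is $h_m(R)=\F$, spanned by the fundamental cycle $[R]$.

The \emph{link} of a cycle $z$ at a simplex $F$ is the cycle obtained by keeping the terms of $z$ that contain $F$ and removing $F$ from them (simplices are oriented with $F$ first). The coefficient of a maximal simplex in $z$ depends only on the class of $z$.

Let $G^\times$ be a spanning subgraph of $G$. A superscript $\times$ refers to this graph. The next lemma is a form of \cite[Theorem 1.1]{KM}. We include a proof because we need the statement about the kernel.

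\begin{lemma}\label{lem:KM}
The kernel of $h_m(R)\to h^\times_m(R)$ has dimension at most
\[
\sum_{S\neq\emptyset}\sum_l\dim h_l(S)\cdot\dim h^\times_{m-l}(R\setminus N^\times[S]),
\]
where $S$ runs over the subsets of $R$ that are independent in $G^\times$. In particular, if $h_m(R)\neq0$, then some such product is nonzero, with $S=\emptyset$ allowed.
\end{lemma}

\begin{proof}
For $v\in R$ take the complex with basis $\alpha_v,\beta_v$ in degree $1$ and $1,u_v$ in degree $0$, where $\partial\alpha_v=u_v$ and $\partial\beta_v=1-u_v$. A basis element of the tensor product is given by the three disjoint sets $J_\alpha,J_\beta,J_u$ of positions carrying $\alpha,\beta,u$. Let $\mathcal K$ be the subcomplex in which $J_\alpha$ is independent in $G$ and $J=J_\alpha\cup J_\beta\cup J_u$ is independent in $G^\times$. The rule $v\mapsto\alpha_v+\beta_v$ maps the augmented chain complex of $\Ind(G[R])$ into $\mathcal K$.

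Filter by $J$. If $J$ is independent in $G$, the homology of its graded piece is spanned by $\bigotimes_{v\in J}(\alpha_v+\beta_v)$. Otherwise filter further by $J_\alpha$. Since $J_\alpha\neq J$, every piece has an acyclic factor $\beta_v\mapsto-u_v$. Hence our map is an isomorphism on homology.

Now filter $\mathcal K$ by $S=J_\alpha\cup J_u$, which $\partial$ never decreases. The piece of $S$ is the tensor product of the chain complexes of $\Ind(G[S])$ and $\Ind(G^\times[R\setminus N^\times[S]])$. The quotient map onto the piece $S=\emptyset$ induces the map in the statement, and the bound follows.
\end{proof}

\subsection{Three families of graphs}

\begin{defn}
The following graphs on $\I_n$ have \emph{threshold} $t$.
\begin{itemize}
\item Type I ($t$ even): $V=\I_n$, and $x\sim y$ if $d(x,y)\geq t$.
\item Type II ($t$ odd): $V$ is a parity class of $\I_n$, and $x\sim y$ if $d(x,y)\geq t$.
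\item Type III: $V$ is the disjoint union of two \emph{sides} $A$ and $B$. Each is a copy of a parity class, and $d(a,b)\equiv t+1\pmod2$ for $a\in A$, $b\in B$. The edges are the $ab$ with $d(a,b)\geq t$.
\end{itemize}
Put $M=t$ in type I and $M=t+1$ otherwise. Put $D=2^t$ in type III and $D=2^{t-1}$ otherwise.
\end{defn}

By parity, the condition $d\geq t$ is always equivalent to $d\geq M$. In types I and II, ``side'' and ``opposite side'' both mean all of $V$.

Let $t=r+1$. For odd $r$, the complex $\vr{\I_n}{r}$ is $\Ind(G)$ with $G$ of type I. For even $r$, appending a parity bit identifies it with $\Ind(G)$ for $G$ of type II on $\I_{n+1}$. In both cases $D=2^r$.

A \emph{block} $C$ is the set of vertices lying in an $M$-dimensional subcube. It induces a perfect matching with $D$ edges, called its \emph{pairs}, which join antipodal points $x,\bar x$ of the subcube. In type I, a \emph{star} of $C$ is a ball of radius $1$ in the subcube. In the other types, it is a set of $M$ vertices on one side that are the neighbours, in the subcube, of one point.

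Let $v$ be a vertex at distance $h\geq1$ from the subcube, and let $x$ be its projection to the subcube. Then
\begin{equation}\label{eq:shadow}
N(v)\cap C=\{u\in C\text{ on the side opposite to }v:\ d(u,\bar x)\leq h\}.
\end{equation}
In types II and III, the vertices of $C$ on that side are the points with $d(u,\bar x)\equiv h\pmod 2$. So in every type, \eqref{eq:shadow} is a nonempty union of stars.

A coordinate $j$ divides $V$ into two \emph{layers}, each inducing a graph of the same type and threshold. The intersections of layers with sides are the \emph{parts}. From now on $G^\times$ consists of the edges between different layers. It joins each part to one \emph{opposite} part. It is a disjoint union of graphs of type III with threshold $t-1$, the \emph{children} of $G$, as follows.

In type III, delete the coordinate $j$. The children are $P=A_0\cup B_1$ and $Q=A_1\cup B_0$, where the index denotes the layer. A block of $G$ with $j$ free is the union of the blocks of $P$ and $Q$ on one subcube.

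In type II, deleting $j$ gives one child. Its blocks are the blocks of $G$ with $j$ free.

In type I, replace $j$ by the parity of the other coordinates. This gives one child, whose sides are the two layers. Its blocks with free parity coordinate are the blocks of $G$ with $j$ free. We call its other blocks \emph{false}. A false block consists of the vertices $(u,0),(u,1)$, where $u$ runs over a parity class of a $t$-dimensional subcube. It splits into $D/2$ \emph{quadruples} $\{u,\bar u\}\times\{0,1\}$. Each quadruple contains two pairs and induces a $4$-cycle in $G$.

\subsection{Ranks}

Regard all cubes under discussion as subcubes of one large cube $\I_\nu$. Let $\KK$ be an algebraically closed field of characteristic $2$, unrelated to $\F$, and put
\[
\Lambda_t=\KK[\xi_1,\dots,\xi_t]/(\xi_1^2,\dots,\xi_t^2).
\]
The monomials $\xi^x$, $x\in\I_t$, form a basis. The coefficient $\langle u,v\rangle$ of $\xi_1\cdots\xi_t$ in $uv$ is a nondegenerate symmetric form. Let $\pi_t:\Lambda_\nu\to\Lambda_t$ set $\xi_i=0$ for $i>t$, and let $\partial_i$ be the partial derivatives.

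Let $\Gamma\subseteq GL(\Lambda_\nu)$ be generated by the invertible linear substitutions of the variables and by the groups $GL_2(\KK)$ acting on the tensor factors $\KK[\xi_i]/(\xi_i^2)$. It is a connected algebraic group \cite[Proposition 2.2]{Borel}. For $U\subseteq\I_\nu$ define
\[
\rk_t(U)=\max_{\gamma\in\Gamma}\ \dim\operatorname{span}\{\pi_t\gamma\xi^x:x\in U\}.
\]
The isometries of $\I_\nu$ act through elements of $\Gamma$, so they preserve $\rk_t$.

\begin{lemma}\label{lem:rank}
For generic $\gamma\in\Gamma$, put $\omega^t_x=\pi_t\gamma\xi^x$. The following hold for $1\leq t\leq\nu$.
\begin{itemize}
\item[(i)] The $\omega^t_x$ with $x\in U$ span a space of dimension $\rk_t(U)$. Moreover, $\langle\omega^t_x,\omega^t_y\rangle\neq0$ if and only if $d(x,y)\geq t$.
\item[(ii)] If some $t$ coordinates distinguish the points of $U$, then $\rk_t(U)=|U|$. This applies whenever $|U|\leq t+1$.
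\item[(iii)] A ball of integer radius $\rho<t$ has $\rk_t$ at most $\sum_{i\leq\rho}\binom ti$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\gamma=\prod_{i>t}(1+\partial_i)$ we have $\pi_t\gamma\xi^x=\xi^{x\cap[t]}$. After permuting coordinates, this proves (ii). It also shows that $\langle\omega^t_x,\omega^t_y\rangle\neq0$ for some $\gamma$ when $d(x,y)\geq t$. Since $\Gamma$ is irreducible, a generic $\gamma$ meets all these conditions and attains all the maxima.

Let $d(x,y)<t$. The operator space $\mathcal E_\nu=\operatorname{span}\{1,\xi_i,\partial_i:i\leq\nu\}$ is normalised by $\Gamma$, because $1,\xi_i,\partial_i$ span the traceless operators on the $i$th factor. For each coordinate $i$ where $x$ and $y$ agree, $\xi_i$ or $\partial_i$ kills both $\xi^x$ and $\xi^y$. So $\gamma\xi^x$ and $\gamma\xi^y$ are both killed by a subspace of $\mathcal E_\nu$ of dimension greater than $\nu-t$. This subspace contains a nonzero operator $e+\ell$, where $e\in\mathcal E_t$ and $\ell$ is a linear form in $\xi_{t+1},\dots,\xi_\nu$. Then $e\omega^t_x=e\omega^t_y=0$.

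If $e=0$, then $\gamma\xi^x\in\ker\ell=\ell\Lambda_\nu$, so $\omega^t_x=0$. If $e$ is a nonzero scalar, again $\omega^t_x=0$. Otherwise $ef+fe=1$ for some $f\in\mathcal E_t$. Elements of $\mathcal E_t$ are self-adjoint, so
\[
\langle\omega^t_x,\omega^t_y\rangle=\langle ef\omega^t_x,\omega^t_y\rangle=\langle f\omega^t_x,e\omega^t_y\rangle=0.
\]
This proves (i). By (i), a ball of radius $\rho$ is orthogonal to the concentric ball of radius $t-1-\rho$. By (ii), the latter has rank at least $\sum_{i<t-\rho}\binom ti$. This gives (iii).
\end{proof}

Call $\sur(U)=2\rk_{t-1}(U)-\rk_t(U)$ the \emph{surplus} of $U$, and put $\eps=t^{-1/3}$.

\begin{lemma}\label{lem:iso}
Let $t\geq3$. Then $\sur(U)\geq0$, and the following hold.
\begin{itemize}
\item[(i)] If $\sur(U)\leq t-2$, then $\rk_t(U)=\rk_{t-1}(U)$ or $\rk_{t-1}(U)=2^{t-1}$.
\item[(ii)] If $t$ is large and $\sur(U)\leq y\leq2^{2\sqrt t}$, then $\rk_t(U)\leq(1+\eps)\rk_{t-1}(U)$ or $\rk_{t-1}(U)\geq2^{t-1}-\eps y$.
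\end{itemize}
\end{lemma}

\begin{proof}
Let $L\subseteq\Lambda_t$ be spanned by the $\omega^t_x$, $x\in U$. Consider the subgroup of $\Gamma$ generated, in the first $t$ variables, by the diagonal substitutions, the substitutions $\xi_j\mapsto\xi_j+c\xi_i$ with $i<j$, and the operators $1+c\partial_i$. It is connected and triangular, and it commutes with $\pi_t$. By Borel's fixed point theorem \cite[Theorem 10.4]{Borel}, the closure of the orbit of $L$ in the Grassmannian contains a fixed subspace.

That subspace is spanned by monomials $\xi^x$, $x\in\Delta$, where $\Delta$ is closed under deleting an element and under replacing an element by a smaller one. Put $\Delta_0=\{x\in\Delta:t\notin x\}$ and $\Delta_1=\{x\setminus\{t\}:t\in x\in\Delta\}$. Then $\Delta_0$ contains $\Delta_1$ and its outer vertex boundary $\partial\Delta_1$ in $\I_{t-1}$. We have $\rk_t(U)=|\Delta_0|+|\Delta_1|$, and $\rk_{t-1}(U)\geq|\Delta_0|$ by semicontinuity. Hence $\sur(U)\geq|\partial\Delta_1|$.

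Let $\Delta_2=\I_{t-1}\setminus(\Delta_1\cup\partial\Delta_1)$. The graph $\I_{t-1}$ is $(t-1)$-connected, so in case (i) one of $\Delta_1,\Delta_2$ is empty. This proves (i).

For (ii) it suffices to show that the smaller of $\Delta_1,\Delta_2$ has at most $\eps|\partial\Delta_1|$ elements. Its boundary lies in $\partial\Delta_1$. If it is nonempty, write its size as $\sum_{a\leq i}\binom{t-1}a+\theta\binom{t-1}{i+1}$ with $0\leq\theta<1$ and $0\leq i<t/2$. Harper's vertex-isoperimetric theorem \cite{Harper} and the local LYM inequality give
\[
|\partial\Delta_1|\geq(1-\theta)\binom{t-1}{i+1}+\theta\binom{t-1}{i+2}.
\]
Thus $i=O(\sqrt t)$, and the size is $O(t^{-1/2})|\partial\Delta_1|$.
\end{proof}

By Lemma \ref{lem:rank}(i), the vertices of $G$ are represented by vectors in a nondegenerate space of dimension $2D$, and adjacent means not orthogonal. The space is $\Lambda_t$ in types I and II. In type III it is $\Lambda_t\oplus\Lambda_t$, with one summand for each side and a form pairing the two summands. Write $\rk(U)$ for the dimension of the span of $U\subseteq V$. The vertices of a block form a basis.

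The graph $G^\times$ is represented in the same way, again in dimension $2D$, with one copy of $\Lambda_{t-1}$ for each part. Here $\rk^\times(U)=\sum_\Pi\rk_{t-1}(U\cap\Pi)$, summed over the parts $\Pi$.

\subsection{Configurations}

\begin{defn}
A \emph{configuration} in $G$ is a triple $(U,R,m)$, where $U$ is independent, $R\subseteq V\setminus N[U]$ and $h_m(R)\neq0$. Its \emph{parameters} are $k=\rk(U)$ and $\delta=D-k-m$. Configurations in $G^\times$ are defined likewise.
\end{defn}

Let $v\in R$. By \eqref{eq:les}, at least one of
\[
(U,\ R\setminus\{v\},\ m)\qquad\text{and}\qquad(U\cup\{v\},\ R\setminus N[v],\ m-1)
\]
is a configuration. To \emph{pivot} at $v$ is to pass to one that is. In the second case $v$ is \emph{included}. We choose the pivots, and our statements hold whichever valid outcomes occur.

\begin{lemma}\label{lem:config}
An inclusion raises $k$ by one, so pivots preserve $\delta$. Every configuration satisfies $\delta\geq0$, $\rk(R)\geq2m$ and $\rk(U\cup R)\geq k+2m$. In type III, each side of $R$ has rank at least $m$.
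\end{lemma}

\begin{proof}
Every $v\in R$ has a neighbour in $R$, and that neighbour is orthogonal to $U$. So $v$ is not in the span of $U$.

Pivot until $R$ is empty. Exactly $m$ vertices $a_1,\dots,a_m$ are included. Together with $U$ they span a totally isotropic space of dimension $k+m$, so $k+m\leq D$. Let $b_i$ be a neighbour of $a_i$ in $R$ at the time $a_i$ is included. The matrix $(\langle a_i,b_j\rangle)$ is triangular and nonsingular, and $\langle a_i,a_j\rangle=0$. So the $a_i$ and $b_i$ span a nondegenerate space of dimension $2m$ orthogonal to $U$. In type III, nondegeneracy forces $m$ of them onto each side.
\end{proof}

Let $(U,R,m)$ be a configuration in $G$, and let $S,l$ give a nonzero product in Lemma \ref{lem:KM}. Then
\[
(U',R',m')=(U\cup S,\ R\setminus N^\times[S],\ m-l)
\]
is a configuration in $G^\times$. We call it a \emph{splitting} and write $k',\delta'$ for its parameters. Since $(U,S,l)$ is a configuration in $G$, Lemma \ref{lem:config} gives
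\begin{equation}\label{eq:split}
k'+\delta'=k+\delta+l,\qquad\sum_\Pi\rk_t(U'\cap\Pi)\geq k+2l,\qquad\sum_\Pi\sur(U'\cap\Pi)\leq k+2\delta.
\end{equation}
The third relation follows from the first two and $\delta'\geq0$. Also, each side of $U'$ has $\rk_t$ at least $l$.

\section{The top homology of $\vr{\I_n}{r}$}\label{sec:top}

We obtain Theorem \ref{thm:top} from a statement about links in type III, which is used again in Section \ref{sec:gap}. Throughout this section $t\geq3$, and $U$ is an independent set of size $k$, where
\begin{equation}\label{eq:range}
k\leq1\quad\text{or}\quad t\geq2k+3.
\end{equation}
Put $m=D-k$ and $R_U=V\setminus N[U]$. By Lemma \ref{lem:rank}(ii), $U$ has rank $k$, and adding a vertex raises the rank. Hence Lemma \ref{lem:config} and \eqref{eq:les} show that
\begin{equation}\label{eq:inj}
h_m(R)\to h_m(R_U)\ \text{ is injective for every }R\subseteq R_U.
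\end{equation}
The same holds in $G^\times$.

\begin{lemma}\label{lem:kernel}
The kernel of $\phi:h_m(R_U)\to h_m^\times(V\setminus N^\times[U])$ has dimension at most $\sum\dim h_m(R_U\cap V_i)$, summed over the layers $V_i$ that contain $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:inj} for $G^\times$, we may use the bound of Lemma \ref{lem:KM}. Take a nonzero term with $S\neq\emptyset$, so that $l\geq1$. The relations \eqref{eq:split} hold with $\delta=0$. Thus $k'\leq k+l$, and each part of $U'$ has surplus at most $k\leq t-2$. Call a part of $U'$ \emph{full} if its $\rk_{t-1}$ is $2^{t-1}$. If no part is full, Lemma \ref{lem:iso}(i) gives $k'\geq k+2l$, which is impossible.

So some part is full, say in the layer $V_0$. In type III, say it is $U'\cap A_0$. Then $U'\cap B_1=\emptyset$, so $l\leq\rk_t(U'\cap B_0)$. If $U'\cap B_0$ were not full, we would get $k'\geq2^{t-1}+l>k+l$. Thus, in every type, all parts of $U'$ in $V_0$ are full.

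It follows that every vertex of $V_1$ has a $G^\times$-neighbour in $U'$. So $U'$ and $R'$ lie in $V_0$. As $R'$ has no isolated vertex in $G^\times$, it is empty. Hence $S=R_U\cap V_0$ and $l=m$.
\end{proof}

Call a transversal of a block \emph{private} if it is a maximal independent set of $G$ and lies in no other block.

\begin{lemma}\label{lem:private}
In type III, under \eqref{eq:range}, every independent set of at most $k+1$ vertices of a block $C$ extends to a private transversal.
\end{lemma}

\begin{proof}
A transversal amounts to a $2$-colouring of $A\cap C$. By \eqref{eq:shadow}, it is maximal if no star is monochromatic. If it lies in a second block, then some free coordinate is constant on it, and the colour is a function of that coordinate. We must avoid both defects with $k+1$ colours prescribed.

If $t\geq2k+3$, colour by the sum of $\lfloor M/2\rfloor$ free coordinates. Each star has at least $k+2$ points of each colour, and the colouring agrees with each free coordinate on exactly half of the points. So any $k+1$ values may be changed.

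There remains $k=1$ with $t\in\{3,4\}$. If $t=4$, two points differ in two or four of the five free coordinates. A sum of two coordinates and a constant therefore takes any two prescribed values, and it has neither defect. If $t=3$, then $A\cap C$ consists of four antipodal couples, and every star meets each couple. Choose two couples with no prescribed colour, and give one colour to the first and the other colour to the second.
\end{proof}

\begin{proposition}\label{prop:top}
Let $G$ be of type III. The cycles $[C\setminus N[U]]$, for the blocks $C\supseteq U$, form a basis of $h_m(R_U)$. If $R\subseteq R_U$ and $h_m(R)\neq0$, then $R\supseteq C\setminus N[U]$ for one of these blocks.
\end{proposition}

\begin{proof}
In a combination of these cycles, the coefficient of $C$ can be read off at $F\setminus U$, for any private transversal $F\supseteq U$ of $C$. So their classes are independent. The second assertion follows from the first, \eqref{eq:inj} and Lemma \ref{lem:private}.

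We bound $\dim h_m(R_U)$ by the number of blocks containing $U$, by induction on $t$ and then on $n$. If $n\leq t$, there are no edges and the group vanishes. Let $n>t$. If $k\geq2$, choose $j$ so that both children meet $U$. This is possible because two vertices on one side differ in some coordinate, and two nonadjacent vertices on opposite sides agree in some coordinate. If $k\leq1$, take any $j$. Then both children satisfy \eqref{eq:range}. By Lemma \ref{lem:kernel} and induction on $n$, it suffices to bound $\dim\operatorname{im}\phi$ by the number of $t$-dimensional subcubes of $\I_{n-1}$ containing the projection of $U$. By the K\"unneth formula and Lemma \ref{lem:config}, the target of $\phi$ is the tensor product of the corresponding groups for $(P,U\cap P)$ and $(Q,U\cap Q)$. Let $z$ be a cycle representing a class in $h_m(R_U)$.

\smallskip
{\bf Case 1.} $t\geq4$.

By induction, $\phi(z)$ has a coordinate $c(C,C')$ for each block $C\supseteq U\cap P$ of $P$ and each block $C'\supseteq U\cap Q$ of $Q$. Suppose their subcubes differ. We claim that some edge $pp'$ of $G$ joins $C\cap A_0$ to $C'\cap B_0$ and avoids the $k$ partners of the vertices of $U$ in these blocks.

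Suppose first that two free coordinates of $C$ are fixed in $C'$. Then at least $2^{t-3}>k$ vertices $p\in C\cap A_0$ have distance at least $2$ from the subcube of $C'$. Each is adjacent to all vertices of $C'\cap B_0$ within distance $2$ of the point of that subcube farthest from $p$. There are at least $t>k$ of these. Otherwise the blocks share at least $t-1$ free coordinates. Take $p\in C\cap A_0$ outside the subcube of $C'$. The farthest point of that subcube, or a neighbour of it, gives an edge $pp'$. Translating by even vectors in the shared coordinates gives $2^{t-2}>k$ disjoint edges. This proves the claim.

Extend $(U\cap P)\cup\{p\}$ and $(U\cap Q)\cup\{p'\}$ to private transversals $F$ and $F'$. Up to sign, $c(C,C')$ is the coefficient of $(F\cup F')\setminus U$ in $z$. It vanishes because $F\cup F'$ is not independent in $G$. This gives the required bound.

\smallskip
{\bf Case 2.} $t=3$.

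We may assume $U\subseteq P$. Each child has vertex set $\I_{n-1}$, and points of opposite parity are nonadjacent exactly when their distance is $1$. An independent set is therefore contained in one side, or is a point with some of its neighbours in the cube, or is a square of the cube. The squares are maximal.

A class in either tensor factor is determined by its coefficients on squares (for $P$, on the squares containing $U$, with $U$ removed). Indeed, delete the squares and work modulo the two sides. In the relevant degree and the two adjacent degrees, what remains is a direct sum of chain complexes of simplices, one for each choice of the vertex that is alone on its side. It is exact in the relevant degree.

Thus $\phi(z)$ is determined by the coefficients $c(\Sigma,\Sigma')$ of $z$ on $(\Sigma\setminus U)\cup\Sigma'$, for squares $\Sigma\supseteq U$ of $P$ and $\Sigma'$ of $Q$. If $c(\Sigma,\Sigma')\neq0$, points of equal parity in $\Sigma$ and $\Sigma'$ have distance at most $2$. This puts every point of $\Sigma'$ within distance $1$ of $\Sigma$. So the squares are equal or lie in a common $3$-cube.

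Let $e$ be an edge of the cube, viewed in $Q$. The link of $z$ at $(\Sigma\setminus U)\cup e$ is a $1$-cycle, and its total flow between the sides of $Q$ is zero. Hence $\sum_{\Sigma'\supset e}\pm c(\Sigma,\Sigma')=0$. The same relation holds in the first variable, for edges containing $U$. If $e\not\subset\Sigma$ and both lie in a $3$-cube $L$, only the two faces of $L$ through $e$ can contribute. It follows that all $c(\Sigma,\Sigma')$ with $\Sigma\neq\Sigma'$ in a given $L$ agree up to sign. The relation for an edge $e\subset\Sigma$ then determines $c(\Sigma,\Sigma)$. So $\phi(z)$ is determined by one number for each $3$-cube containing the projection of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $G$ be of type I or II with $t=r+1$. Lemma \ref{lem:config} gives $h_m(V)=0$ for $m>D$. We show that the cycles $[C]$ of the blocks form a basis of $h_D(V)$.

Take $U=\emptyset$ and any coordinate $j$. By Proposition \ref{prop:top}, the blocks of the child form a basis of the target of $\phi$. By Lemma \ref{lem:private}, a false block has a private transversal containing two vertices $(u,0)$ and $(\bar u,0)$. They are adjacent in $G$, so false blocks have coefficient zero throughout the image of $\phi$. Lemma \ref{lem:kernel} and induction on the dimension of the cube now bound $\dim h_D(V)$ by the number of blocks.

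The map $\phi$ kills the blocks lying in a layer and sends the others to distinct basis elements. Every block has a free coordinate, so the classes $[C]$ are independent.

The number of blocks is the number in the theorem. Since $\F$ was arbitrary, the universal coefficient theorem finishes the proof.
\end{proof}

\section{The gap in the homology of $\vr{\I_n}{r}$}\label{sec:gap}

In this section $t$ is large. The notation $o(\cdot)$ refers to $t\to\infty$ and is uniform in all other data. Given a configuration, a pair of a block $C$ is \emph{missing} if it is not contained in $R$. Let $\mu(C)$ be the number of missing pairs, and call $C$ \emph{$K$-good} if $\mu(C)\leq K$. Pivots never decrease $\mu(C)$.

\subsection{Pivoting}

Let $H$ be $G$ or a child of $G$, and let $C$ be a block of $H$. Pivots are always made in $G$. In the next two lemmas, coordinates and distances are those of $H$, and $\tau\in\{t-1,t\}$ is its threshold.

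Translate so that the fixed coordinates of $C$ are $0$. The \emph{height} of a vertex is the largest fixed coordinate in which it equals $1$, and vertices of $C$ have height $0$. To \emph{clear} $C$, repeatedly pivot at a highest vertex among those of $R\setminus C$ that have an $H$-neighbour in $R$. At the end, every edge of $H$ inside $R$ is a pair of $C$.

\begin{lemma}\label{lem:clear}
Suppose that at some moment the clearing has included $p$ vertices, and that $\mu=\mu(C)\leq2^{3\sqrt t/2}$. Then $p\leq5\eps\mu$.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ be the included vertices on one side, in order. Their heights do not increase. Let $b_i$ be an $H$-neighbour of $a_i$ in $R$ at the time of inclusion. It is no higher than $a_i$. Obtain $a_i'$ from $a_i$ by setting the coordinate of its height to $0$.

We claim that the $a_i'$ are linearly independent for $\rk_\tau$. Add them in groups of equal height. Let the current group have height $f$, and let $E$ be the set of earlier points $a_h'$. For $a_i$ in the group, $d(a_h',b_i)=d(a_h,b_i)-1\leq\tau-2$. So $E+e_f$ is orthogonal to these $b_i$, while the matrix $(\langle a_i,b_j\rangle)$ of the group is nonsingular. Thus adding the $a_i$ to $E+e_f$ raises the rank by their number. Translation by $e_f$ preserves rank, and the claim follows.

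Let $Z$ consist of the vertices of non-missing pairs on the opposite side. Then $\rk_\tau(Z)=2^\tau-y$, where $y=\mu$ in type III and $y=2\mu$ otherwise. Its surplus is at most $y$, and the first alternative of Lemma \ref{lem:iso}(ii) is impossible. So $\rk_{\tau-1}(Z)\geq2^{\tau-1}-\tau^{-1/3}y$. Each $a_i'$ has distance at most $\tau-2$ from every point of $Z$. Hence the $a_i'$ have $\rk_{\tau-1}$ at most $\tau^{-1/3}y$, and $\rk_\tau$ at most twice that. Summing over the sides gives $p\leq4\tau^{-1/3}\mu$.
\end{proof}

\begin{lemma}\label{lem:pin}
Let $K\leq2^{3\sqrt t/2}$. With at most $5+o(K)$ inclusions we can reach a configuration with the following property: if a block $C$ of $H$ is $K$-good, then every edge of $H$ inside $R$ is a pair of $C$. Further pivots preserve this property.
\end{lemma}

\begin{proof}
We stop if no $K$-good block is left. Put $q=\lfloor2K/\tau\rfloor$. We first include $2q+1$ groups of four vertices. All these vertices will have mutual distance at least $\tau/20$, and each group will be nonconstant in at least $M$ coordinates.

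To choose a pivot, take a block that is currently $K$-good. If the current group is nonempty and is nonconstant in $c<M$ coordinates, choose $\min(\lceil M/3\rceil,M-c)$ free coordinates of the block on which the group is constant. Require the pivot to take the other values there. At least $2^{2M/3-2}$ vertices of the block meet this requirement. At most $2K$ of them are outside $R$, and at most $(8q+4)2^{0.3\tau}$ are too close to a vertex already included. So a pivot exists.

Now let $C$ be $K$-good, and consider those of the $8q+4$ vertices that lie outside $C$. Their neighbours in $C$ belong to missing pairs. By \eqref{eq:shadow}, each of these vertices has distance less than $\tau/100$ from the subcube. Two of them with a common neighbour in $C$ would then have distance less than $\tau/25$. So their neighbourhoods in $C$ are disjoint. Each contains a star, so there are at most $q$ such vertices.

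Two $K$-good blocks would therefore contain a common group, but a group lies in at most one block. So $C$ is the only $K$-good block. Clear it, stopping if it ceases to be $K$-good. By Lemma \ref{lem:clear}, this takes at most $5\eps K+1$ inclusions.
\end{proof}

\begin{lemma}\label{lem:coordinate}
Suppose $k+2\delta\leq y\leq2^{3\sqrt t/2}$. After at most $200+o(y)$ inclusions, there is a coordinate $j$ with the following property. Every splitting of this or a later configuration with $k+2\delta\leq y$ satisfies
\begin{gather*}
k'+2\delta'\leq k+2\delta+5\eps y,\qquad\delta'\leq\delta+5\eps y,\\
\sum_\Pi\bigl(\rk_t(U'\cap\Pi)-\rk_{t-1}(U'\cap\Pi)\bigr)\leq5\eps y.
\end{gather*}
\end{lemma}

\begin{proof}
Put $\kappa=\lfloor2\eps y\rfloor+1$ and $p=200\kappa$. During the first $p$ inclusions, each side of $R$ has $\rk_t$ at least $2^t-2(y+p)$, by Lemma \ref{lem:config}. By Lemma \ref{lem:rank}(iii), it cannot be covered by $p$ balls of radius $t/20$, nor by one ball of radius $0.99t$. So we can include $p$ vertices $a_1,\dots,a_p$ on one side, at mutual distance at least $t/20$.

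We claim that some coordinate $j$ has at least $\kappa$ of the $a_i$ in each layer. If not, there is a point $c$ from which fewer than $\kappa$ of them differ in any one coordinate. All but at most one have $d(a_i,c)\geq t/40$. Take $b\in R$ on the opposite side with $d(b,c)\geq0.99t$. Then
\[
\sum_id(a_i,b)\geq\sum_id(a_i,c)+(p-2\kappa)\,d(b,c)\geq\frac{(p-1)t}{40}+0.99^2pt>pt.
\]
This is impossible, since $b$ is adjacent to no $a_i$.

Consider a splitting along $j$. By \eqref{eq:split}, Lemma \ref{lem:iso}(ii) applies to each part of $U'$. The two parts containing the $a_i$ have $\rk_{t-1}\geq\kappa/2>\eps y$. Their opposite parts are orthogonal to them, so they satisfy the first alternative of that lemma, and hence have $\rk_t\leq2y$. These opposite parts make up a side of $U'$, so $l\leq4y$ and $k'\leq5y$. Therefore every part satisfies the first alternative. This gives the last inequality, and $k+2l\leq k'+5\eps y$. The other two follow from $k'+\delta'=k+\delta+l$.
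\end{proof}

\subsection{Stability}

Put $w=10^4$. The quantity $k+w\delta$ is shared between the two children of a graph of type III, so it nearly halves in one of them. Once it drops below $w$ we have $\delta=0$, and Section \ref{sec:top} applies.

\begin{proposition}\label{prop:stab3}
There is a constant $t_0$ such that the following holds for $X\geq1$ and $t\geq t_0+(\log_2X)^2$. Every configuration of type III with $k+w\delta\leq X$ has a $3X$-good block.
\end{proposition}

\begin{proof}
If $X<w$, then $\delta=0$ and $k<w$. By Lemma \ref{lem:rank}(ii) we have $|U|=k$, and Proposition \ref{prop:top} gives a $k$-good block. Let $X\geq w$, and use induction on $t$.

\smallskip
{\bf Step 1.} A good block in one child.

Apply Lemma \ref{lem:coordinate} with $y=3X$. Then apply Lemma \ref{lem:pin} to each child with $K=2X$. This takes at most $210+o(X)\leq X/10$ inclusions, so the new value $k_1$ of $k$ satisfies $k_1+w\delta\leq1.1X$. A splitting has $k'+w\delta'\leq1.1X+o(X)\leq1.2X$. By the K\"unneth formula, it consists of configurations in $P$ and $Q$ whose parameters add up to $k'$ and $\delta'$. One of them, say the one in $P$, has $k_P+w\delta_P\leq0.6X$. Since $t-1\geq t_0+(\log_2(0.6X))^2$, induction gives a $2X$-good block $C$ of $P$. By Lemma \ref{lem:pin}, all edges of $P$ inside $R$ are pairs of $C$.

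\smallskip
{\bf Step 2.} Separating $C$ from the other child.

As long as some vertex of $R\cap Q$ is adjacent to a vertex of a non-missing pair of $C$, pivot at it. After $p$ inclusions we have $\mu(C)\geq p$. While $p\leq1.2X+1$, Lemma \ref{lem:coordinate} applies. In a splitting, $R'\cap P$ is a union of pairs of $C$, so $\mu(C)\leq k_P+\delta_P$. The $p$ new vertices are linearly independent and lie in $Q$, so $k_Q\geq p-5\eps y$. Therefore
\[
p\leq\mu(C)\leq k'+2\delta'-k_Q\leq k_1+2\delta+10\eps y\leq1.2X.
\]
So these bounds persist to the end of the step. At that point $k+\delta\leq2.3X$.

\smallskip
{\bf Step 3.} Completing the block.

Let $\widehat C\supset C$ be the block of $G$ with $j$ free, and let $T$ be the set of vertices of the missing pairs of $C$. Every star of $\widehat C$ meets both layers, so it meets $C$. A vertex $v\in R\setminus\widehat C$ has no neighbour in $C\setminus T$. Hence each star in $N(v)\cap\widehat C$ meets $T$. So all of $R\setminus\widehat C$ is orthogonal to all but $M^2|T|$ members of the basis $\widehat C$.

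Clear $\widehat C$ in $G$. The included vertices are linearly independent, so their number $p'$ is at most $M^2|T|$. At the end $R$ is a union of $m$ pairs of $\widehat C$. Thus
\[
\mu(\widehat C)=k+\delta\leq2.3X+p'\leq2^{3\sqrt t/2}.
\]
Lemma \ref{lem:clear} now gives $p'\leq5\eps\mu(\widehat C)$, and so $\mu(\widehat C)\leq3X$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $X=2^{t^{1/3}}$. Every configuration of type I or II with $k+2\delta\leq X$ has a $6wX$-good block.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:coordinate} with $y=3X$, and Lemma \ref{lem:pin} to the child with $K=6wX$. Afterwards $k+2\delta\leq1.1X$. For a splitting we have $D-m'=k'+\delta'\leq2X$. Proposition \ref{prop:stab3}, applied to the configuration $(\emptyset,R',m')$ of the child, gives a $K$-good block $C$ of the child. All edges of $G^\times$ inside $R$ are pairs of $C$. It remains to show that $C$ is not false.

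Suppose it is. As long as $R$ contains a whole quadruple, pivot at one of its vertices. Each inclusion makes two more pairs missing. After $p\leq1.2X+1$ inclusions, a splitting gives
\[
2p\leq\mu(C)\leq k'+\delta'\leq1.2X+p.
\]
So $p\leq1.2X$ and $\mu(C)\leq2.4X$ throughout. At the end every quadruple contains a missing pair, so $\mu(C)\geq D/2$. This is a contradiction.
\end{proof}

\subsection{Homology}

From now on $G$ is of type I or II. The next lemma is the source of the iterated logarithm.

\begin{lemma}\label{lem:ramsey}
Let $C$ be a block and let $\sigma$ be a nonempty independent set outside $C$. If $T=N(\sigma)\cap C$ is a union of pairs, then $|T|\geq t^{(1-o(1))\log^*t}$.
\end{lemma}

\begin{proof}
We work in the subcube $\I_M$ of $C$. A vertex of $\sigma$ at distance $h$ from it, with projection $x$, defines a \emph{red} ball with centre $\bar x$ and a \emph{blue} ball with centre $x$, both of radius $h$. By \eqref{eq:shadow} and the symmetry of $T$, the vertices in the balls of either colour make up $T$. In particular, $T$ contains every point at distance exactly $h$ from the centre of such a ball. Two vertices of $\sigma$, equal or not, satisfy $d(x,x')+|h-h'|<M$. Thus
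\begin{equation}\label{eq:nested}
d(\bar x,x')>|h-h'|.
\end{equation}
Suppose $|T|\leq t^j$ for an integer $1\leq j\leq\log^*t$. Then all radii are at most $j$. We show that $\log^*t\leq j+\log^*j+O(1)$, which proves the lemma.

Take a point of $T$ as the origin and put $L=2j(j+1)$. Choose a random set $I$ of $\lfloor\log_2t\rfloor$ coordinates, and call $|u\cap I|$ the \emph{weight} of $u$. The expected number of $u\in T$ with $|u|\leq L$ and weight above $j$ is at most $t^j(L|I|/M)^{j+1}<1$. Fix $I$ for which there is none.

Let $f(\rho)$ be the largest weight of a point $u\in T$ with $|u|\leq\rho$. By the pigeonhole principle, $f(\rho)=f(\rho+2j)=i\leq j$ for some $\rho$. Take $u\in T$ of weight $i$ with $|u|\leq\rho$, and put $u_0=u\setminus I$.

Suppose $u_0\cup S\in T$ for an $i$-set $S\subseteq I$, and let this point lie in a red or blue ball with centre $c$ and radius $h$. Adding $h$ new elements of $I$ to $c$ gives a point of $T$ of size at most $\rho+2j$. So $c$ has weight at most $i-h$. It follows that $c=u_0\cup S'$, with $S'\subset S$ and $h=i-|S'|$.

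Call a set $S'\subseteq I$ red or blue if there is a ball of that colour with centre $u_0\cup S'$ and radius $i-|S'|$. We have shown that some set $Z$ is coloured, and that an $i$-subset of $I$ containing a coloured set contains sets of both colours. By \eqref{eq:nested}, no red set contains or is contained in a blue set.

Label each $i$-set $\{s_1<\dots<s_i\}\subseteq I\setminus Z$ by recording whether $Z'\cup\{s_1,\dots,s_a\}$ is red, blue or neither, for all $Z'\subseteq Z$ and $0\leq a<i$. There are at most $3^{i2^i}$ labels. Suppose all $i$-subsets of some $2i$-set have the same label, and let $J$ consist of its first $i$ elements. For $S\subseteq J$, the colour of $Z'\cup S$ then depends only on $Z'$ and $|S|$.

Take a minimal $Z'\subseteq Z$ for which some $Z'\cup S$, $S\subseteq J$, is coloured. Extend this set to an $i$-subset of $Z'\cup J$. The extension contains a set of the other colour, which by minimality is $Z'\cup S''$ with $S''\subseteq J$. Replacing $S$ and $S''$ by initial segments of $J$ of the same sizes gives nested sets of different colours. This is a contradiction.

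So $|I\setminus Z|$ is less than the Ramsey number for $i$-sets, $3^{i2^i}$ colours and homogeneous sets of size $2i$. By Erd\H os and Rado \cite{ER}, that number is at most the result of applying $x\mapsto2^x$ to $2^{2^{O(i)}}$ a total of $i$ times. Taking $\log^*$ gives the required inequality.
\end{proof}

\begin{lemma}\label{lem:local}
Let $C$ be a block, and let $W\subseteq V\setminus C$ satisfy $|N(W)\cap C|\leq2^{\sqrt t}$. If $\delta\geq1$ and $h_{D-\delta}(C\cup W)\neq0$, then $\delta\geq t^{(1-o(1))\log^*t}$.
\end{lemma}

\begin{proof}
Clear $C$, starting from $(\emptyset,C\cup W,D-\delta)$, and let $\sigma$ be the set of included vertices. No pivot lies in $C$, so we end with $R=C\setminus T$, where $T=N(\sigma)\cap C$. As $R$ has no isolated vertex, $T$ is a union of $\mu=|T|/2$ pairs and $\delta=\mu-|\sigma|$. In particular $\sigma\neq\emptyset$. Lemma \ref{lem:clear} gives $\delta\geq\mu/2$, and Lemma \ref{lem:ramsey} applies.
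\end{proof}

We now construct homology near the top. Let $R_k(k+1,k+1)$ be the least $s$ such that every $2$-colouring of the $k$-subsets of $[s]$ is constant on the $k$-subsets of some $(k+1)$-set.

\begin{lemma}\label{lem:construct}
Put $(s,c)=(r-1,4)$ for odd $r$ and $(s,c)=(r,2)$ for even $r$. Suppose $2k+5\leq s<R_k(k+1,k+1)$, and put $\delta=c\binom s{k+1}$. Then $\tilde H_{2^r-1-\delta}(\vr{\I_n}{r};\Z)\neq0$ for all $n\geq r+2$.
\end{lemma}

\begin{proof}
Projection to a subcube makes $\vr{\I_{r+2}}{r}$ a retract of $\vr{\I_n}{r}$ \cite{AV}, so let $n=r+2$. Then $G$ lives on $\I_{M+1}$ and $M=s+2$. Write its vertices as $(x,u,e)\in\I_s\times\I_2\times\I_1$. The neighbours of $(x,u,e)$ are $(\bar x,\bar u,e)$ and the vertices $(x',u',1-e)$ with $(x',u')$ within distance $1$ of $(\bar x,\bar u)$.

Put $\|x\|=\min(|x|,s-|x|)$ and
\[
R=\{(x,u,1)\in V:\|x\|\leq k\}\cup\{(x,u,0)\in V:\|x\|\geq k+2\}.
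\]
No edge joins these two sets, so $G[R]$ is a perfect matching. Each $(x,e)$ has $c$ choices of $u$, so the matching has $2^r-\delta$ edges.

Choose $\psi:\I_s\to\F_2$ with $\psi(\bar x)=\psi(x)$ as follows. On $k$-sets it is a colouring with no monochromatic $(k+1)$-set. On $(k+2)$-sets it is the parity of $|x\cap[k+2]|$. It vanishes when $\|x\|\notin\{k,k+2\}$. If $\|x\|=k+1$, then $\psi$ takes both values on the neighbours $x'$ of $x$ in $\I_s$ with $\|x'\|=k$, and also on those with $\|x'\|=k+2$.

The set $F=\{(x,u,e)\in R:u_1=\psi(x)\}$ is a transversal. We check that every vertex $(x,u,e)\notin R$ has a neighbour in $F$. If $\|x\|\neq k+1$, change one coordinate of $\bar u$ in $(\bar x,\bar u,1-e)$. The two choices give neighbours in $R$, and one of them is in $F$. If $\|x\|=k+1$, change one coordinate of $\bar x$ instead, using the property of $\psi$ just noted.

So $F$ is a maximal simplex. It has coefficient $\pm1$ in the integral cycle $[R]$, which is therefore not a boundary.
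\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For large $k$, Bai, Du, Hu, Liu and Wang \cite{Bai} prove that $R_k(k+1,k+1)>(\twr_{\lfloor k/2\rfloor-4})^2$. So Lemma \ref{lem:construct} applies with $k=2\log^*r+8$, and gives
\[
g(n,r)\leq4\binom r{k+1}\leq r^{k+1}.
\]
(The bound $R_k(k+1,k+1)\geq4\twr_{\lfloor k/4\rfloor-3}$ of Pudl\'ak, R\"odl and Wesley \cite{PRW} allows $k=4\log^*r+12$.)

For the lower bound, put $t=r+1$, $X=2^{t^{1/3}}$ and $K=6wX$. Let $\delta\geq1$ be less than both $X/3$ and the bound in Lemma \ref{lem:local}. By the universal coefficient theorem, it suffices to show that $h_{D-\delta}(V)=0$ over every field. Suppose $\zeta$ is a nonzero class in this group.

\smallskip
{\bf Step 1.} Following $\zeta$ to a block.

Start from $(\emptyset,V,D-\delta)$, and let $\zeta$ decide the outcome of each pivot. We maintain subcomplexes $Y'\subset Y$ of $\Ind(G)$ such that
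\[
Y\setminus Y'=\{U\cup\eta:\eta\in\Ind(G[R])\},
\]
and such that $\zeta$ has a representative in $Y$ but none in $Y'$. At first $Y=\Ind(G)$ and $Y'$ is void. For a pivot at $v$, put $Y''=Y'\cup\{\eta\in Y:v\notin\eta\}$. If $\zeta$ has a representative in $Y''$, delete $v$ from $R$ and replace $Y$ by $Y''$. Otherwise include $v$ and replace $Y'$ by $Y''$. The exact sequence of $(Y,Y')$ shows that we always have a configuration. Whether a simplex of $\Ind(G)$ lies in $Y$, or in $Y'$, depends only on which pivots it contains.

Apply Lemma \ref{lem:pin} with $H=G$. It takes $o(X)$ inclusions, so Proposition \ref{prop:stab} gives a $K$-good block $C$. Then $R$ is a union of pairs of $C$, and $T=C\setminus R$ has at most $2K$ vertices.

\smallskip
{\bf Step 2.} Enlarging $T$.

Put $t'=\lfloor t/3\rfloor$ and
\[
T'=\{v\in C:\rk_{t'}(T\cup\{v\})=\rk_{t'}(T)\}.
\]
Rank is invariant under the antipodal translation of $C$, so $T'$ is a union of pairs. Since $\rk_{t'}(T')\leq2K$, Lemma \ref{lem:rank}(ii) shows that $T'$ shatters no set of more than $\log_2(2K)$ coordinates. The Sauer--Shelah lemma \cite{Sauer} gives $|T'|\leq(M+1)^{\log_2(2K)}\leq2^{\sqrt t}$. By Lemma \ref{lem:rank}(ii) and (iii), any $t'+1$ points of a star span it for $\rk_{t'}$. So a star with $t'+1$ points in $T'$ lies in $T'$.

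Choose an odd number of free coordinates of $C$, within $1$ of $M/2$. Let $F_0$ be the set of vertices of $C$ with even sum in these coordinates. It is a transversal, and it contains at least $t'+1$ points of every star. Put $C'=C\setminus T'$ and $F=F_0\cap C'$, and let $W$ be the set of vertices outside $C$ with no neighbour in $F$. For $v\in W$, each star in $N(v)\cap C$ meets $F_0$ only inside $T'$, and so lies in $T'$. Thus $N(W)\cap C\subseteq T'$.

\smallskip
{\bf Step 3.} Subtracting a boundary.

Let $z$ represent $\zeta$ in $Y$. Its link $z_F$ at $F$ is a cycle on $T'\cup W$, and no edge joins this set to $C'$. So the join $z'=[C']*z_F$ is a cycle on $C\cup W$. We normalise $[C']$ to have coefficient $1$ on $F$. By Lemma \ref{lem:local}, $z'$ is a boundary.

Each simplex of $z'$ differs from a simplex of $z$ only inside $C'$, and $C'\subseteq R$ contains no pivot. Hence $z'$ lies in $Y$. So $z-z'$ represents $\zeta$ in $Y$, and none of its simplices contains $F$. Modulo $Y'$, it is a top-dimensional cycle of the sphere $\Ind(G[R])$ with a zero coefficient, so it vanishes. Thus $z-z'$ lies in $Y'$, a contradiction.
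\end{proof}

\section{Future Directions}\label{sec:future}

The exponents in Theorem \ref{thm:gap} differ by a factor of about $2$. Pudl\'ak, R\"odl and Wesley \cite{PRW} expect that $R_k(k+1,k+1)\geq\twr_{k-c}$ for some constant $c$. By Lemma \ref{lem:construct} and Theorem \ref{thm:gap}, this would imply the following.

\begin{conj}
Uniformly for $n\geq r+2$, we have $g(n,r)=r^{(1+o(1))\log^*r}$.
\end{conj}

Our lower bound needs $r$ to be large, so it does not reprove the vanishing in dimensions $5$ and $6$ at scale $3$. The retractions onto subcubes show that $g(n,r)$ cannot increase with $n$, but we do not know whether it ever decreases.

\begin{question}
Let $r\geq3$ and $n\geq r+2$. Is $g(n,r)\geq3$? Is $g(n,r)=g(r+2,r)$?
\end{question}

\end{document}
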